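\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Path probability of energy conserving stochastic motion: a proof of the classical Feynman factor for arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have suggested that a noisy, non dissipative particle follows a path with probability proportional to $e^{-\gamma A}$, where $A$ is the Lagrangian action. We compute the probability of a tube around any path of finite action in the limit of small time step, in any dimension and for a wide class of noises. This gives a necessary and sufficient condition for the law. For thin tubes and a time independent Gaussian step rule in one dimension, the condition is exactly statistical conservation of energy. We also prove the law, for every twice differentiable potential and with tubes of finite thickness, for a Newtonian particle whose random collisions conserve energy on each trajectory. The noise must depend on position: with uniform noise, no drift gives the law for a cubic or quartic potential, and the model originally simulated obeys it only when the force is constant.
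\end{abstract}

\section{Introduction}

A deterministic mechanical system joins two points along a path selected by the action $A=\int(K-V)\,dt$. Once noise is added, many paths become possible, and one would like to know which functional ranks them. A single path has probability zero, so the quantity to compute is the probability of a thin tube around it. For diffusions with constant noise, ratios of tube probabilities are governed by the Onsager--Machlup functional \cite{OM,DB,KA}. That functional is built from the drift and in general differs from the action of mechanics.

Wang and coworkers \cite{Wang1,Wang2} proposed that a Hamiltonian system which conserves its energy statistically should have the path probability
\begin{equation}\label{law}
P\propto e^{-\gamma A},
\end{equation}
a real counterpart of Feynman's factor $e^{iA/\hbar}$. Lin et al.\ \cite{Lin} tested this by simulation in one dimension. They added Gaussian displacements to a Newtonian trajectory over ten time steps, and found a strong correlation between $-\ln P$ and $A$ for five potentials. El Kaabouchi and Wang \cite{EW} then derived Eq.~(\ref{law}) for the same model, but only after replacing $V$ by its tangent at the Newtonian trajectory. Hattori and Abe \cite{HA} objected that a Langevin equation with a white random force has a quite different weight, which contains the square of the acceleration.

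The exact results known to us rely on a special drift. If the drift of a diffusion is the gradient of a solution of a viscous Hamilton--Jacobi equation, its Onsager--Machlup functional is a mechanical action up to boundary terms. This is the setting of Bernstein processes \cite{Zam}; see \cite[Sec.~3.4.2]{Duan} for a recent account. The drift has to be found by solving a partial differential equation. We shall see that it does not exist for three of the five examples of \cite{Lin}.

Our aim is to prove Eq.~(\ref{law}) for every potential, with a local rule of motion. The idea is to impose energy conservation on the noise itself. Where $V$ is high, less kinetic energy is available, the random steps are shorter, and the particle stays more easily in a tube. This produces the term $-V$ of the Lagrangian. That tubes favour regions of weak noise is known from \cite{KCA,Thor}, where the effect makes probability ratios diverge as the tube shrinks. We show that energy conservation gives the effect exactly the size required by Eq.~(\ref{law}). Gaussians with position dependent variance were also used by Caticha and Cafaro \cite{CC} to obtain Jacobi's principle, but through geodesics of an information metric and not through path probabilities.

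After describing the model, we compute the tube probability for Gaussian and non Gaussian noise (Theorem~\ref{T1}). We then determine all the models of our class that obey Eq.~(\ref{law}) (Theorem~\ref{T2}). Finally we prove the law for a particle which follows Newton's equation between collisions and conserves its energy exactly (Theorem~\ref{T3}).

\section{Technical details of the model}

A particle of mass $m$ moves in $\R^d$ in a potential $V\in C^2(\R^d)$. No growth or convexity condition is imposed on $V$. The duration $T$ is divided into $n$ steps, with $\tau=T/n$ and $t_i=i\tau$. We fix a diffusion constant $D>0$ and put
\[
\sigma=\sqrt{2D\tau},\qquad \gamma=\frac1{2mD},\qquad \Theta=\frac{mdD}{\tau}=\frac{d}{2\gamma\tau}.
\]
The particle starts from $x_0=a$ and moves according to
\begin{equation}\label{model}
x_{i+1}=x_i+\tau u(t_i,x_i)+\sigma\sqrt{1+\frac{\theta(t_i,x_i)}{\Theta}}\;\xi_i .
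\end{equation}
The regular velocity $u$ is of class $C^2$ and the function $\theta$ is of class $C^1$ on $[0,T]\times\R^d$. Neither depends on $n$. The $\xi_i$ are independent, with a rotation invariant density $p$ of unit covariance. Any rule may be used where $\Theta+\theta\le0$, since such points lie outside a given tube for large $n$.

As in \cite{Lin}, the velocity of a step is $(x_{i+1}-x_i)/\tau$. The mean energy of a step leaving $x$ at time $t$ is then
\begin{equation}\label{energy}
\mathcal E(t,x)=\Theta+\theta(t,x)+\frac m2|u(t,x)|^2+V(x).
\end{equation}
Thus $\Theta+\theta$ is the kinetic energy carried by the noise. We say that energy is \emph{statistically conserved} if $\mathcal E$ is constant.

A sample path has an axial line $z\in H^1([0,T];\R^d)$, that is, a curve of finite kinetic action, with $z(0)=a$. Write $z_i=z(t_i)$ and $Q=[-\frac12,\frac12]^d$. The tube has thickness $\delta=\ell\sigma$, with $\ell$ fixed; the simulations of \cite{Lin} used $\ell=1/2$. Its probability and probability density are
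\[
P_n[z]=\Pr\{x_i\in z_i+\delta Q\ \text{ for }1\le i\le n\},\qquad \rho_n[z]=\frac{P_n[z]}{\delta^{nd}}.
\]
The value $\ell=0$ (thin tubes) stands for the limit $\delta\to0$ at fixed $n$, so that $\rho_n$ is the joint density at $(z_1,\dots,z_n)$. We assume that $p=e^{-U}$ is positive and $C^2$ on an open ball $B$ centred at $0$ and containing $[-\ell,\ell]^d$. The Hessian of $U$ is written $U''$.

Fix an end point $b$ and let $A[z]=\int_0^T(\frac m2|\dot z|^2-V(z))\,dt$. We say that the \emph{action law} holds with rate $\gamma'$ if
\begin{equation}\label{def}
\lim_{n\to\infty}\frac{\rho_n[z]}{\rho_n[z']}=e^{-\gamma'(A[z]-A[z'])}
\end{equation}
for all axial lines $z,z'$ from $a$ to $b$. For a finite family of sample paths, the relative probability of each then tends to $e^{-\gamma'A}/Z$, where $Z$ is the sum of these weights over the family. This relative probability is the quantity estimated in \cite{Lin}.

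\section{Path probability by analytical calculation}

\subsection{Gaussian noise and thin tubes}

The mechanism is visible in the simplest case. Take Gaussian noise, $\ell=0$, $u=0$ and $\theta=-V$, so that the mean energy has the constant value $E=\Theta$. Let $K_i=m|z_{i+1}-z_i|^2/(2\tau^2)$ and $V_i=V(z_i)$. Multiplying the Gaussian densities and using $d/2=\gamma\tau E$ gives
\begin{equation}\label{exact}
-\ln\rho_n[z]=\frac{nd}2\ln(2\pi\sigma^2)+\gamma\tau\sum_{i=0}^{n-1}\left[\frac{K_i}{1-V_i/E}+E\ln\Big(1-\frac{V_i}E\Big)\right].
\end{equation}
For $|s|\le\frac12$ we have $|(1-s)^{-1}-1|\le2|s|$ and $|\ln(1-s)+s|\le s^2$. Hence, for any $n$ and any discrete line with $|V_i|\le E/2$,
\begin{equation}\label{finite}
\Big|\ln\rho_n[z]+\frac{nd}2\ln(2\pi\sigma^2)+\gamma\tau\sum_i(K_i-V_i)\Big|\le\frac{\gamma\tau}E\sum_i|V_i|\,(2K_i+|V_i|).
\end{equation}
For a fixed axial line the right side is $O(\tau)$, so the action law holds with rate $\gamma$. The kinetic energy comes from the exponent of the Gaussian and the potential energy from its normalization.

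\subsection{General noise and finite thickness}

For $\ell>0$ the particle moves inside the tube, and this motion must be averaged out. Consider the kernel $k(y,y')=p(\ell(y'-y))$ on $Q\times Q$. It is continuous, symmetric and strictly positive. By Jentzsch's theorem \cite{Jen}, its eigenvalue $\lambda$ of largest modulus is positive, simple and isolated, with a continuous eigenfunction $\psi>0$. We take $\int_Q\psi^2=1$. The transition density
\[
q(y,y')=\frac{k(y,y')\psi(y')}{\lambda\psi(y)}
\]
defines a Markov chain $(y_i)$ which is reversible with respect to $\psi^2$. Let $\langle\cdot\rangle$ denote its stationary average, and put $\Delta_i=\ell(y_{i+1}-y_i)$ and $G_i=\nabla U(\Delta_i)$. Define
\begin{equation}\label{coef}
\kappa=\frac{\langle\Delta_0\cdot G_0\rangle}d,\qquad
g=\frac1d\Big[\langle\operatorname{tr}U''(\Delta_0)\rangle-\sum_{j\in\mathbb Z}\langle G_0\cdot G_j\rangle\Big].
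\end{equation}
These numbers depend only on $p$ and $\ell$.

The chain is invariant under permutations and sign changes of the coordinates. Hence $\langle G_0\rangle=0$, and the averages of $U''(\Delta_0)$, $\Delta_0\otimes G_0$, $y_0\otimes G_0$ and $G_0\otimes G_j$ are multiples of the identity $I$. Exchanging $y_0$ and $y_1$ changes the sign of $G_0$, so reversibility gives
\begin{equation}\label{sym}
\langle\Delta_0\otimes G_0\rangle=\kappa I,\qquad \langle\ell y_0\otimes G_0\rangle=-\frac\kappa2I.
\end{equation}

\begin{theorem}\label{T1}
For every axial line $z$, as $n\to\infty$,
\[
\rho_n[z]=\mathcal N_n\exp\Big(-\gamma\int_0^T\Lambda(t,z,\dot z)\,dt+o(1)\Big),
\]
where $\mathcal N_n$ does not depend on $z$, $u$ or $\theta$, and
\begin{equation}\label{Lambda}
\Lambda=\frac{gm}2|\dot z-u|^2+(1-\kappa)\,\theta+\kappa mD\,\nabla\!\cdot u .
\end{equation}
\end{theorem}

Setting $g=\kappa=1$ in Eq.~(\ref{Lambda}) gives the usual Onsager--Machlup Lagrangian, in which $\theta$ does not appear. The dependence of the divergence term on time discretization is familiar \cite{Dutra}. Here its coefficient is fixed by the thickness of the tube.

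The proof uses Doeblin's classical mixing estimate in the following form. Norms are supremum norms, and $c$ denotes constants independent of $n$.

\begin{lemma}\label{L1}
Let $k_0,\dots,k_{n-1}$ be measurable functions on $Q\times Q$ with values in $[\epsilon M,M]$, where $0<\epsilon<1$, and let $r=1-\epsilon$. Set $y_0=0$ and give $(y_1,\dots,y_n)$ a density proportional to $\prod_ik_i(y_i,y_{i+1})$. If $f$ depends on $y_0,\dots,y_i$ and $f'$ on $y_j,\dots,y_n$, with $j\ge i$, then
\[
|\operatorname{Cov}(f,f')|\le2r^{j-i}\|f\|\,\|f'\|.
\]
\end{lemma}

\begin{proof}
Let $h(y')$ be the integral of $\prod_{l>i}k_l$ over $y_{i+2},\dots,y_n$, at $y_{i+1}=y'$. The sequence is a Markov chain whose transition density at step $i$ is
\[
\frac{k_i(y,y')h(y')}{\int k_i(y,w)h(w)\,dw}\ \ge\ \epsilon\,\frac{h(y')}{\int h}.
\]
The lower bound does not depend on $y$, so each step multiplies the oscillation of a function by at most $r$. The conditional mean of $f'$ given $y_i$ therefore has oscillation at most $2r^{j-i}\|f'\|$.
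\end{proof}

The same argument, with $\psi$ in place of $h$, applies to the chain $q$. In particular the series in Eq.~(\ref{coef}) converges geometrically. Let $\Ex$ denote the average of Lemma~\ref{L1} when all $k_i=k$. It describes the chain $q$ started at $0$ and reweighted by $1/\psi(y_n)$. Hence, if $f$ depends on $y_i,\dots,y_j$,
\begin{equation}\label{ends}
|\Ex f-\langle f\rangle|\le c\,(r^i+r^{n-j})\|f\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Scaled variables.} Write $x_i=z_i+\delta y_i$ with $y_i\in Q$ and $y_0=0$, and put
\[
e_i=\frac{z_{i+1}-z_i-\tau u(t_i,z_i)}\sigma .
\]
The step function equal to $e_i/\sqrt\tau$ on $[t_i,t_{i+1})$ converges in $L^2$ to $e=(\dot z-u)/\sqrt{2D}$. By uniform integrability and continuity of translations in $L^2$,
\begin{equation}\label{ei}
\max_i|e_i|\to0,\qquad \sum_ie_i\cdot e_{i+j}\to\int_0^T|e|^2dt\quad\text{for each fixed }j.
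\end{equation}

\emph{One step.} Let $\theta_i$ and $J_i$ be the values of $\theta$ and of the Jacobian matrix of $u$ at $(t_i,z_i)$. Inside the tube, the square root in Eq.~(\ref{model}) is $s_i=1+\gamma\tau\theta_i/d+o(\tau)$. The transition density is
\[
(\sigma s_i)^{-d}\,p\Big(\frac{\Delta_i+e_i-\tau\ell J_iy_i+o(\tau)}{s_i}\Big).
\]
For large $n$ the argument of $p$ stays in a compact subset of $B$. By Taylor's formula, the density equals $\sigma^{-d}k(y_i,y_{i+1})\exp(-F_i+o(\tau+|e_i|^2))$, uniformly in $i$, $y_i$ and $y_{i+1}$, where $F_i=e_i\cdot G_i+R_i$ and
\[
R_i=\frac12e_i\cdot U''(\Delta_i)e_i-\tau\ell\,G_i\cdot J_iy_i+\gamma\tau\theta_i\Big(1-\frac{\Delta_i\cdot G_i}d\Big).
\]
The errors add up to $o(1)$. With $\mathcal N_n=\sigma^{-nd}\int_{Q^n}\prod_ik(y_i,y_{i+1})\,dy$ we obtain
\[
\rho_n[z]=\mathcal N_n\,e^{\Phi(1)+o(1)},\qquad \Phi(s)=\ln\Ex\,e^{-s\sum_iF_i}.
\]
Put $\eta_i=|e_i|+\tau$. Then $\|F_i\|\le c\eta_i$ and $\max_i\eta_i\to0$, while $\sum_i\eta_i^2$ and $\sum_i\|R_i\|$ are bounded.

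\emph{Third cumulant.} Up to sign, $\Phi'''(s)$ is the third central moment of $\sum_iF_i$ for the kernels $k_i=ke^{-sF_i}$. These satisfy Lemma~\ref{L1} with one $\epsilon$ for all $s\in[0,1]$ and all large $n$. For $i\le j\le l$, the mean of the product of the centred variables $F_i,F_j,F_l$ can be written as a covariance across either of the two gaps. It is thus bounded by
\[
c\,r^{\max(j-i,\,l-j)}\,\eta_i\eta_j\eta_l\le c\,r^{(l-i)/2}(\eta_i^3+\eta_j^3+\eta_l^3).
\]
Summing gives $|\Phi'''(s)|\le c\sum_i\eta_i^3\to0$. Therefore
\[
\Phi(1)=-\sum_i\Ex F_i+\frac12\operatorname{Var}\Big(\sum_iF_i\Big)+o(1).
\]

\emph{Mean.} By Eq.~(\ref{ends}), replacing $\Ex F_i$ by $\langle F_i\rangle$ changes the sum by $O(\max_i\eta_i)$. Eqs.~(\ref{sym}) and (\ref{ei}) then give
\[
\sum_i\Ex F_i\to\int_0^T\Big[\frac{\langle\operatorname{tr}U''(\Delta_0)\rangle}{2d}|e|^2+\frac\kappa2\nabla\!\cdot u+\gamma(1-\kappa)\theta\Big]dt .
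\]

\emph{Variance.} By Lemma~\ref{L1}, the covariances containing some $R_i$ add up to at most $c\max_j\eta_j\sum_i\|R_i\|$, which tends to $0$. For $i\le j$, the covariance matrix of $G_i$ and $G_j$ differs from $d^{-1}\langle G_0\cdot G_{j-i}\rangle I$ by $O(r^{j-i})$. By Eq.~(\ref{ends}), it also differs from it by $O(r^i+r^{n-j})$. The geometric mean of these two bounds has a bounded sum over $i\le j$. Replacing the covariances by their stationary values thus costs $O(\max_i|e_i|^2)$. Since $|\sum_ie_i\cdot e_{i+j}|\le\sum_i|e_i|^2$, dominated convergence and Eq.~(\ref{ei}) give
\[
\operatorname{Var}\Big(\sum_iF_i\Big)\to\frac1d\sum_{j\in\mathbb Z}\langle G_0\cdot G_j\rangle\int_0^T|e|^2dt .
\]
The two limits combine into Eq.~(\ref{Lambda}), because $\frac12|e|^2=\gamma\frac m2|\dot z-u|^2$ and $\gamma mD=\frac12$.
\end{proof}

\subsection{The two coefficients}

\begin{lemma}\label{L2}
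\begin{enumerate}
\item[(i)] For every noise and every $\ell$, $\kappa<1$.
\item[(ii)] For $\ell=0$, $\kappa=0$ and $g=\operatorname{tr}U''(0)/d$.
\item[(iii)] If $U''\ge g_0I$ on $B$ with $g_0\ge0$, then $\kappa\ge0$ and $g\ge g_0$.
\item[(iv)] For Gaussian noise, $g=1$ and $0\le\kappa\le\ell^2/6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating the eigenvalue equation gives
\[
\lambda\nabla\psi(y)=\ell\int_Qk(y,y')\,\nabla U(\ell(y'-y))\,\psi(y')\,dy'.
\]
By Eq.~(\ref{sym}) and the divergence theorem,
\[
-\frac{\kappa d}2=\langle\ell y_0\cdot G_0\rangle=\int_Q\psi\,y\cdot\nabla\psi\,dy=\frac14\int_{\partial Q}\psi^2-\frac d2 .
\]
Hence $1-\kappa=\frac1{2d}\int_{\partial Q}\psi^2>0$.

(ii) Here $\Delta_i=0$ and $G_i=\nabla U(0)=0$.

(iii) Convexity and $\nabla U(0)=0$ give $\Delta_0\cdot G_0\ge0$, so $\kappa\ge0$. For $g$ we use Pr\'ekopa's theorem \cite{Pre}: integrating a log-concave function over some of its variables gives a log-concave function. Take $u=\theta=0$ and $z(t)=a+tv$ with $|v|\le1$. All the $e_i$ are then equal to $\bar e=v\sqrt{\tau/2D}$. Write $U=\frac{g_0}2|\cdot|^2+U_1$ with $U_1$ convex. Then
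\[
\sum_iU(\Delta_i+\bar e)=\frac{g_0T|v|^2}{4D}+g_0\ell\,\bar e\cdot y_n+\sum_i\Big[\frac{g_0}2|\Delta_i|^2+U_1(\Delta_i+\bar e)\Big].
\]
The middle term tends to $0$ uniformly, and the last sum is jointly convex in $(y,v)$. So $\rho_n\,e^{g_0T|v|^2/4D}$ is log-concave in $v$, up to a factor $1+o(1)$. By Theorem~\ref{T1}, $e^{-(g-g_0)T|v|^2/4D}$ is log-concave, which means $g\ge g_0$.

(iv) Now $U''=I$ and $G_i=\Delta_i$. The sum of the $G_i$ telescopes, so
\[
\sum_j\langle G_0\cdot G_j\rangle=\lim_{n\to\infty}\frac{\ell^2}n\langle|y_n-y_0|^2\rangle=0
\]
and $g=1$. The kernel factorizes over the coordinates, so to bound $\kappa$ we may take $d=1$. Then $\kappa=2\ell^2(\langle y_0^2\rangle-\langle y_0y_1\rangle)$. The Gaussian kernel is positive semidefinite, hence $\langle y_0y_1\rangle\ge0$. By Pr\'ekopa's theorem it also preserves even log-concave functions. Since $\psi$ is the limit of the normalized iterates of the constant function, it is even and nonincreasing in $|y|$. Thus $\langle y_0^2\rangle$ is at most its value $1/12$ for the uniform distribution.
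\end{proof}

\section{Relation between path probability and action}

We can now decide which of the motions (\ref{model}) obey the action law. Throughout this section we assume $g>0$, which includes Gaussian noise at every thickness.

\begin{theorem}\label{T2}
The action law holds with rate $\gamma'$ if and only if $\gamma'=g\gamma$ and $mu=\nabla S$ for a function $S(t,x)$ satisfying
\begin{equation}\label{balance}
\partial_tS+\frac{|\nabla S|^2}{2m}+V+\frac{1-\kappa}g\,\theta+\frac{\kappa D}g\,\nabla^2S=0
\end{equation}
on $[0,T]\times\R^d$.
\end{theorem}

\begin{proof}
Under these conditions, Eq.~(\ref{Lambda}) becomes
\[
\Lambda=g\Big(\frac m2|\dot z|^2-V\Big)-g\frac d{dt}S(t,z).
\]
The last term has the same integral on all paths from $a$ to $b$, so Theorem~\ref{T1} gives the law.

Conversely, suppose that $\gamma\int\Lambda\,dt-\gamma'A$ has the same value on all these paths. Add $j^{-1}\sin(j\pi t/T)$ to one coordinate of a smooth path and let the integer $j$ tend to infinity. The added function tends to $0$ uniformly, and its derivative tends to $0$ weakly in $L^2$. The change in the functional therefore tends to $(g\gamma-\gamma')m\pi^2/(4T)$, and so $\gamma'=g\gamma$.

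What remains of the functional is $g\gamma\int(W-mu\cdot\dot z)\,dt$, with
\[
W=\frac m2|u|^2+V+\frac{(1-\kappa)\theta+\kappa mD\,\nabla\!\cdot u}g .
\]
Every smooth path from $a$ to $b$ must solve its Euler--Lagrange equation,
\[
\partial_\alpha W+m\,\partial_tu_\alpha+m\sum_\beta(\partial_\beta u_\alpha-\partial_\alpha u_\beta)\,\dot z_\beta=0 .
\]
At any time in $(0,T)$, the position and velocity of such a path can be chosen freely. Hence $u$ has zero curl, so that $mu=\nabla S$, and $\nabla(\partial_tS+W)=0$. Subtracting a function of time from $S$ gives Eq.~(\ref{balance}).
\end{proof}

\subsection{Particles conserving their mean energy}

\begin{corollary}\label{C1}
Take Gaussian noise and $\ell=0$, with $u$ and $\theta$ independent of time. The action law holds if and only if $u$ is a gradient and energy is statistically conserved. The rate is then $1/(2mD)$. In one dimension, the action law is equivalent to statistical conservation of energy.
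\end{corollary}

\begin{proof}
Here $g=1$ and $\kappa=0$, and $S$ must have the form $S_0(x)+S_1(t)$. Eq.~(\ref{balance}) can be satisfied exactly when $\frac m2|u|^2+V+\theta$ is constant. By Eq.~(\ref{energy}), this says that $\mathcal E$ is constant. In one dimension every $u$ is a gradient.
\end{proof}

For these motions, the hypothesis proposed in \cite{Wang1,Wang2} is thus necessary as well as sufficient. For other noises and thicknesses, the choice $u=0$, $\theta=-gV/(1-\kappa)$ always satisfies Eq.~(\ref{balance}). So the law can be realized for every potential without solving any differential equation.

\subsection{Particles following a fixed regular path}

The model of \cite{Lin} has $\theta=0$ and $u=\dot f(t)$, where $m\ddot f=-\nabla V(f)$, $f(0)=a$ and $f(T)=b$. It uses $f(t_{i+1})-f(t_i)$ in place of $\tau\dot f(t_i)$. This changes $e_i$ by $O(\tau^{3/2})$ and does not affect Theorem~\ref{T1}.

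\begin{corollary}\label{C2}
In this model, for every axial line from $a$ to $b$,
\[
\lim_{n\to\infty}\frac{\rho_n[z]}{\rho_n[f]}=e^{-g\gamma(A[z]-A[f]+\mathcal R[z])},
\]
where
\[
\mathcal R[z]=\int_0^T\big[V(z)-V(f)-\nabla V(f)\cdot(z-f)\big]\,dt .
\]
The action law holds if and only if $V$ is affine.
\end{corollary}

\begin{proof}
We have $\Lambda=\frac{gm}2|\dot z-\dot f|^2$. Integration by parts and Newton's equation give $\int m\dot f\cdot(\dot z-\dot f)\,dt=\int\nabla V(f)\cdot(z-f)\,dt$. Hence $\int\frac m2|\dot z-\dot f|^2dt=A[z]-A[f]+\mathcal R[z]$. If $V$ is affine, $\mathcal R=0$. Conversely, if the law holds, then $S=m\dot f\cdot x+S_1(t)$, and Eq.~(\ref{balance}) makes $m\ddot f\cdot x+V(x)$ independent of $x$.
\end{proof}

The term $\mathcal R$ is the one discarded by the linearization in \cite{EW}, and it can reverse the ranking of paths. The harmonic example of \cite{Lin} has $\omega T=4.7>\pi$. Adding a nonzero multiple of $\sin(\pi t/T)$ to $f$ then lowers the action, but it also lowers the probability. A correlation test on randomly drawn lines is poorly suited to detect this. For lines drawn as a random walk, the kinetic term fluctuates by an amount of order $\sqrt n$, whereas $\gamma\mathcal R$ does not grow with $n$.

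\subsection{Particles under uniform noise}

One might hope to repair the preceding model by a better choice of drift. In general this is impossible.

\begin{proposition}\label{P1}
Let $d=1$ and let $\theta$ be independent of $x$. Suppose that $V=Cx^3/3$ or $V=Cx^4/4$ with $C>0$, or that $V=m\omega^2x^2/2$ with $\omega T>\pi$. Then the action law fails for every $u$.
\end{proposition}

\begin{proof}
Suppose that it holds. After absorbing $\theta(t)$ into $S$, Eq.~(\ref{balance}) reads $S_t+S_x^2/2m+\mu S_{xx}+V=0$ with $\mu=\kappa D/g$. Choose a smooth $\chi$ of compact support with $\int\chi^2=1$. For a smooth path $z$ from $a$ to $b$, put
\[
Y(t)=\int S(t,z(t)+w)\,\chi(w)^2dw,\qquad \bar V(x)=\int V(x+w)\,\chi(w)^2dw .
\]
Integrating the term $S_{xx}$ by parts and completing the square gives
\begin{align*}
\dot Y&=\int\Big[(\chi\dot z+2\mu\chi')\,\chi S_x-\frac{(\chi S_x)^2}{2m}\Big]dw-\bar V(z)\\
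&\le\frac m2\dot z^2+2m\mu^2\int\chi'^2\,dw-\bar V(z).
\end{align*}
The difference $Y(T)-Y(0)$ does not depend on the path. The action with potential $\bar V$ is therefore bounded below. But $\bar V$ is a polynomial with the same leading term as $V$. In each of the three cases, adding $h\sin(\pi t/T)$ to a path and letting $h\to+\infty$ sends this action to $-\infty$, a contradiction.
\end{proof}

The proofs of Theorem~\ref{T2} and Proposition~\ref{P1} apply equally to the Lagrangian (\ref{Lambda}) with $g=\kappa=1$. They therefore also exclude continuous time diffusions with constant noise and $C^2$ drift, including the Hamilton--Jacobi construction recalled in the Introduction.

\section{Path probability of Newtonian particles with collisions}

In Eq.~(\ref{model}) the steps are straight and energy is conserved at best on average. We now remove both restrictions. Between the times $t_i$ the particle obeys $m\ddot x=-\nabla V(x)$. At each $t_i$ a collision replaces its velocity by
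\begin{equation}\label{coll}
v=\frac\sigma\tau\sqrt{1-\frac{V(x_i)}E}\;\xi_i,\qquad E=\frac{mND}\tau ,
\end{equation}
so that $\frac m2|v|^2=(E-V(x_i))|\xi_i|^2/N$. We consider two collision rules.

\emph{Maxwellian collisions.} The noise is Gaussian and $N=d$. The mean energy after a collision is $E$. As before, the rule is arbitrary where $V\ge E$.

\emph{Microcanonical collisions.} The particle has $\nu>2$ internal degrees of freedom, $N=d+\nu$, and
\[
p(\xi)\propto(1-|\xi|^2/N)^{\nu/2-1}\qquad\text{for }|\xi|^2<N,
\]
with $p=0$ elsewhere. The variable $|\xi|^2/N$ has the beta distribution with parameters $(d/2,\nu/2)$, so $p$ has unit covariance. The remaining energy $(E-V(x_i))(1-|\xi_i|^2/N)\ge0$ is stored internally until the next collision. The total energy thus equals $E$ at all times, on every trajectory. For integer $\nu$, this is the uniform distribution on the energy shell of a particle with $\nu$ free rotations. We allow real $\nu$, as in the Borgnakke--Larsen model of polyatomic gases \cite{BL}.

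A particle is counted in $P_n[z]$ if it lies in the tube at the times $t_i$ and remains within a fixed distance, say $1$, of $z(t)$ in between. The second condition only excludes long excursions during a single flight.

\begin{theorem}\label{T3}
Consider Maxwellian collisions with any $\ell\ge0$, or microcanonical collisions with $0\le\ell\le1$. For every $V\in C^2(\R^d)$, every $T$ and every axial line $z$, as $n\to\infty$,
\begin{equation}\label{main}
\rho_n[z]=\mathcal N_n\exp\Big(-\gamma^*\int_0^T\Big[\frac{m^*}2|\dot z|^2-V(z)\Big]dt+o(1)\Big),
\end{equation}
where
\[
\gamma^*=\frac{(1-\kappa)d}N\,\gamma>0,\qquad m^*=\frac{gN}{(1-\kappa)d}\,m>0 .
\]
\begin{enumerate}
\item[(a)] For Maxwellian collisions and $\ell^2<6$, we have $m\le m^*\le m/(1-\ell^2/6)$. In particular $m^*=m$ and $\gamma^*=\gamma$ for thin tubes.
\item[(b)] For microcanonical collisions and each $\ell\in[0,1]$, there is a $\nu\in(2,d+2]$, depending only on $\ell$ and $d$, for which $m^*=m$. For $\ell=0$ it is $\nu=d+2$.
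\end{enumerate}
Whenever $m^*=m$, the action law holds for all potentials at once.
\end{theorem}

\begin{proof}
The counted trajectories stay in a compact set. We may therefore modify $V$ outside a neighbourhood of this set so that it has compact support. A flight starting at $x$ with velocity $v$ satisfies
\[
x(s)=x+sv-\frac1m\int_0^s(s-s')\nabla V(x(s'))\,ds' .
\]
Since $\nabla V$ and $V''$ are now bounded, this equation and Gronwall's inequality give, uniformly in $x$, $v$ and $s\le\tau$,
\[
x(s)=x+sv+O(\tau^2),\qquad \partial_vx(\tau)=\tau I+O(\tau^3).
\]
A flight joining two successive sections of the tube is thus within $O(\tau^2)$ of its chord. For large $n$ it automatically satisfies the second counting condition.

Moreover, $v\mapsto x(\tau)$ is a diffeomorphism of $\R^d$ for small $\tau$. The transition density is therefore that of Eq.~(\ref{model}) with $u=0$ and $\theta=-dV/N$, except for a Jacobian factor $1+O(\tau^2)$ and a shift $O(\tau^2/\sigma)$ in the argument of $p$. For microcanonical collisions, $\ell^2d<N$, so we may take $B=\{|\xi|^2<N\}$. In both cases $U$ is Lipschitz near $[-\ell,\ell]^d$. Inside the tube the two transition densities then differ by a factor $1+O(\tau^{3/2})$, and their products over $n$ steps by a factor $1+O(\tau^{1/2})$. Theorem~\ref{T1} now gives Eq.~(\ref{main}).

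Positivity of $\gamma^*$ follows from Lemma~\ref{L2}(i), and part (a) from Lemma~\ref{L2}(iv). For microcanonical collisions,
\[
U''(\xi)=(\nu-2)\Big[\frac I{N-|\xi|^2}+\frac{2\,\xi\otimes\xi}{(N-|\xi|^2)^2}\Big]\ge\frac{\nu-2}N\,I .
\]
Lemma~\ref{L2}(ii) and (iii) give $m^*\ge m(\nu-2)/d>0$, with equality at $\ell=0$.

It remains to prove (b). The formula for $m^*$ also makes sense at $\nu=2$. There $U$ is constant on $B$, so $g=0$ and $m^*=0$. At $\nu=d+2$ we have just shown that $m^*\ge m$. On $[2,d+2]$ the functions $k$, $\nabla U$ and $U''$ depend continuously on $\nu$, uniformly on the compact sets involved. So do $\lambda$ and $\psi$, because $\lambda$ is simple and isolated. Each term of Eq.~(\ref{coef}) is therefore continuous in $\nu$, and the series converges uniformly by Lemma~\ref{L1}. Hence $m^*$ is continuous in $\nu$, and the intermediate value theorem gives (b).
\end{proof}

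In one dimension and for thin tubes, part (b) gives $\nu=3$. This describes a ball sliding along a wire and exchanging energy with its three rotations.

\section{Sensitivity of the path probability to the action}

The decay rate in Theorem~\ref{T3} does not depend on the potential, the end points or the duration. It can be written in two ways:
\begin{equation}\label{rate}
\gamma^*=\frac{(1-\kappa)d}{2NmD}=\frac{(1-\kappa)d}{2E\tau}.
\end{equation}
The first form shows that the rate is proportional to $1/D$ and independent of the time step, the behaviour reported in \cite{Lin}. For Maxwellian collisions and thin tubes it reduces to $1/(2mD)$, the constant obtained in \cite{EW} for the linearized potential. The second form shows that, for thin tubes, the role of $\hbar$ is played by $2E\tau/d$, a quantity fixed by the energy and the time between collisions.

Finite thickness has a small effect at the resolution $\ell=1/2$ of \cite{Lin}. For Maxwellian collisions, Lemma~\ref{L2} gives $\kappa\le1/24$, and hence $m\le m^*\le\frac{24}{23}m$.

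When $m^*=m$, the stationary points of the exponent in Eq.~(\ref{main}) are the Newtonian trajectories. If $D\to0$ after $n\to\infty$, then $\gamma^*\to\infty$, and the relative probability in any finite family of sample paths concentrates on those of least action.

\section{Concluding remarks}

We have proved the classical Feynman factor for every $C^2$ potential, in every dimension and for every duration. It holds for thin tubes when Gaussian steps conserve the mean energy. It holds at finite thickness for a Newtonian particle with exactly conserved energy and a suitable number of internal degrees of freedom. For the other collision parameters covered by Theorem~\ref{T3}, only the mass in the Lagrangian changes. The potential enters through the kinetic energy available to the noise. This dependence is missing from the model of \cite{Lin}, and in general no choice of drift can replace it.

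Like the Onsager--Machlup formula, these results compare tubes around paths of finite action, and each such tube is a rare event. They do not say that $e^{-\gamma A}$ is the density of typical trajectories. Along those, $K_i$ is of order $E$, and the bound in Eq.~(\ref{finite}) is as large as the potential term. The limit taken is the diffusive one, in which $D$ is fixed and $E$ is large compared with the variation of $V$ along the path.

Our motions also differ from the Langevin equation with a white random force, to which the objection of \cite{HA} continues to apply. Motion with friction, and tubes much wider than one random step, are not treated here.

\end{document}
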